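\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathcal B}
\newcommand{\bcirc}{\beta_{\mathrm{circ}}}
\newcommand{\bdec}{\beta_{\mathrm{dec}}}
\newcommand{\bvert}{\beta_{\mathrm{vert}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title[Bass's evaluations from one determinant identity]
{Bass's Evaluations of the Ihara-Selberg Zeta Function
from One Determinant Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Both of Bass's evaluations of the Ihara-Selberg zeta function of a graph are
deduced from the identity $\det(I-PR)=\det(I-RP)$. For the first one we pass
to the de Bruijn digraph on the words of length $N!$. Its circuits of length
at most $N$ are pairwise disjoint, so the ordinary expansion of the
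determinant is already the product over prime cycles, up to degree $N$. No
logarithm, involution or factorization theorem is needed. The argument gives
the multivariable identities of Foata and Zeilberger, MacMahon's Master
Theorem included. The second evaluation follows from the same determinant
identity by a known short computation.
\end{abstract}

\maketitle

\section{Introduction}

A determinant $\det(I-M)$ and a product over prime cycles look alike when
expanded, since each is an alternating sum over sets of cycles. In the
determinant the cycles may meet neither each other nor themselves, whereas in
the product they meet freely. The usual proofs that the two agree show that
the extra terms cancel, or avoid them by taking logarithms. Here we move
instead to a larger digraph, with the same determinant, in which short cycles
never meet.

Let $G$ be a finite connected graph with $c_0$ vertices and $c_1$ edges,
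loops and multiple edges being allowed, and let $\mathcal R$ be its set of
prime reduced cycles. The \emph{Ihara-Selberg function} of $G$ is
\[
\eta(u)=\prod_{\gamma\in\mathcal R}\bigl(1-u^{|\gamma|}\bigr).\tag{1.1}
\]
Extending work of Ihara \cite{Ih} and Hashimoto \cite{Ha}, Bass \cite{Ba}
established the two evaluations
\begin{align*}
\eta(u)&=\det(I-uT),\tag{1.2}\\
\eta(u)&=(1-u^2)^{c_1-c_0}\det\Delta(u).\tag{1.3}
\end{align*}
The matrix $T$ is indexed by the oriented edges and $\Delta(u)$ by the
vertices. All these terms are defined in section~5.

Foata and Zeilberger \cite{FZ} obtained (1.2) from a theorem on words, which
we state in their notation. Let $X$ be a finite ordered alphabet, $X^*$ the
set of its words, and $\B=(b(x,x'))_{x,x'\in X}$ a matrix of commuting
variables. A nonempty word is \emph{prime} if it is not of the form $v^r$
with $r\ge2$. A \emph{Lyndon word} is a prime word that is lexicographically
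least among its rotations, and $L$ denotes the set of Lyndon words. One of
the series below is defined by means of the following classical result
\cite[Theorem 5.1.5]{Lo}.

\medskip\noindent
(1.4) \emph{Every word has exactly one factorization $l_1l_2\dots l_r$
$(r\ge0)$ into Lyndon words with $l_1\ge l_2\ge\dots\ge l_r$.}
\medskip

For a nonempty word $w=x_1\dots x_m$, with factorization $l_1\dots l_r$ and
nondecreasing rearrangement $\tilde x_1\dots\tilde x_m$, put
\begin{align*}
\bcirc(w)&=b(x_1,x_2)\cdots b(x_{m-1},x_m)\,b(x_m,x_1),\tag{1.5}\\
\bdec(w)&=\bcirc(l_1)\cdots\bcirc(l_r),\\
\bvert(w)&=b(\tilde x_1,x_1)\cdots b(\tilde x_m,x_m).
\end{align*}
The empty word has weight $1$. The sums of $\bdec(w)$ and of $\bvert(w)$ over
all words are written $\bdec(X^*)$ and $\bvert(X^*)$. Finally, set
\[
\beta(\Lambda)=\prod_{l\in L}\bigl(1-\bcirc(l)\bigr),\qquad
\beta(\Lambda^{-1})=\beta(\Lambda)^{-1}.\tag{1.6}
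\]
These four expressions are formal power series in the $b(x,x')$ with integer
coefficients. As in \cite{FZ}, one may think of $\beta(\Lambda)$ as a
M\"obius function and of its inverse as a zeta function.

\begin{theorem}[Foata and Zeilberger]
The following identities hold:
\begin{align*}
\beta(\Lambda^{-1})&=\bdec(X^*),\tag{1.7}\\
\bdec(X^*)&=\bvert(X^*),\tag{1.8}\\
\bvert(X^*)&=\det(I-\B)^{-1},\tag{1.9}\\
\beta(\Lambda)&=\det(I-\B).\tag{1.10}
\end{align*}
\end{theorem}

The central identity is (1.10), and (1.9) is MacMahon's Master Theorem
\cite{Ma}. Section~2 contains two observations on de Bruijn digraphs, from
which (1.10) follows in one line in section~3. The same observations yield
the rest of the theorem in section~4. Bass's evaluations are derived in
sections 5 and~6, which do not depend on section~4. The only result quoted
without proof is (1.4). It enters only through $\bdec$, whose definition
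presupposes it.

There are three proofs of (1.10) in \cite{FZ}. The first combines (1.4) with
a bijection on words and the Master Theorem. The second is an involution
based on finer properties of Lyndon words. The third specializes Amitsur's
identity, which Reutenauer and Sch\"utzenberger \cite{RS} had derived
from~(1.4). Other proofs of Bass's evaluations can be found in \cite{ST} and
\cite{KS}, and for regular graphs in \cite{Ra}.

The simplest earlier proof that we know has two stages; see
\cite[section 2]{FM} for a recent account. The first stage, which goes back
in essence to Bowen and Lanford \cite{BL}, takes the logarithm of the product,
counts closed walks according to their prime roots, and applies Jacobi's
formula $\log\det=\tr\log$. The second stage passes from (1.2) to (1.3) by
means of $\det(I-PR)=\det(I-RP)$, as in Watanabe and Fukumizu \cite{WF}. We
keep the second stage and claim nothing new for it. Our simplification is
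that its one tool, together with the definition of a determinant, also does
the work of the first stage. The logarithmic argument is short too, once
Jacobi's formula is granted. But that formula, the passage to rational
coefficients and the count of repeated cycles all turn out to be unnecessary.

The objects we use are familiar. The digraphs are those of de Bruijn
\cite{dB}, and their rotation cycles are those of the pure cycling register
\cite{Go}. Proposition~2.1 is the standard passage to a higher block
presentation in symbolic dynamics \cite{LM}. Band, Harrison and Sepanski
\cite{BHS} have used Lyndon words to count sets of prime cycles in these
digraphs, in a study of characteristic polynomials of quantum graphs. What we
have not found in the literature is the proof of Theorem~1.1 by letting the
order of the digraph grow until its short circuits are disjoint.

\section{Lyndon words and de Bruijn digraphs}

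We regard a square matrix $M$ as a digraph, with an arrow $y\to y'$ of weight
$M(y,y')$ for each nonzero entry. A \emph{circuit} is a closed walk of
positive length with no repeated vertex, taken up to the choice of starting
point. Its weight $\wt(C)$ is the product of the weights of its arrows.

For $n\ge1$ the \emph{de Bruijn digraph} of order $n$ has the words of length
$n$ as vertices and the words of length $n+1$ as arrows. The arrow
$x_1\dots x_{n+1}$ goes from $x_1\dots x_n$ to $x_2\dots x_{n+1}$, so a step
erases the first letter and appends a letter at the end. Give this arrow the
weight $b(x_1,x_2)$ and call the resulting matrix $\B_n$. Note that
$\B_1=\B$.

\begin{proposition}
For each $n\ge1$ there are rectangular matrices $P$ and $R$ such that
$\B_n=PR$ and $\B_{n+1}=RP$.
\end{proposition}

\begin{proof}
For a vertex $v$ and an arrow $a$ of $\B_n$, let $P(v,a)=1$ if $a$ starts at
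$v$, and let $R(a,v)$ be the weight of $a$ if $a$ ends at $v$. All other
entries are zero. Then $PR=\B_n$. The entry $(RP)(a,a')$ vanishes unless $a$
ends where $a'$ starts, that is, unless $a=x_1\dots x_{n+1}$ and
$a'=x_2\dots x_{n+2}$. In that case it equals $b(x_1,x_2)$. Hence
$RP=\B_{n+1}$.
\end{proof}

Let $\rho(x_1x_2\dots x_n)=x_2\dots x_nx_1$ be the rotation of words of
length $n$.

\begin{proposition}
Let $N\ge1$ and $n=N!$. The circuits of $\B_n$ of length at most $N$ are the
cycles of the permutation $\rho$ of length at most $N$; in particular they
are pairwise disjoint. There is one of them, $C_l$, for each Lyndon word $l$
with $|l|\le N$, and it has length $|l|$ and weight $\bcirc(l)$.
\end{proposition}

\begin{proof}
Let $w=x_1\dots x_n$ lie on a circuit of length $p\le N$. Start at $w$ and go
round the circuit $n/p$ times. The word reached after these $n$ steps
consists of the $n$ appended letters, in order, and this word is $w$. So the
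first letter appended was $x_1$, which means that the circuit goes from $w$
to $\rho(w)$. Conversely, every cycle of $\rho$ is a circuit.

A word lies on a cycle of $\rho$ of length $p$ exactly when it equals
$v^{n/p}$ with $v$ prime of length $p$, and $\rho$ then acts by rotating $v$.
Exactly one rotation $l=y_1\dots y_p$ of $v$ is a Lyndon word, and the arrows
of the cycle have the weights $b(y_1,y_2),\dots,b(y_p,y_1)$. Every Lyndon
word of length at most $N$ occurs, because its length divides $n$.
\end{proof}

For example, take $X=\{1,2\}$ and $N=3$. The prime cycles $1$, $2$, $12$,
$112$, $122$ overlap in $\B_1$. In $\B_6$ they become five disjoint circuits,
the rotation classes of $111111$, $222222$, $121212$, $112112$, $122122$.

\section{The M\"obius function identity}

We recall two facts, valid over any commutative ring. The first is the
definition of the determinant, read on the digraph:
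\[
\det(I-M)=\sum(-1)^r\wt(C_1)\cdots\wt(C_r),\tag{3.1}
\]
summed over all sets $\{C_1,\dots,C_r\}$ $(r\ge0)$ of pairwise disjoint
circuits. Indeed, $\det(I-M)$ is the sum of the principal minors of $-M$, and
a permutation of $k$ indices with $r$ cycles has sign $(-1)^{k-r}$.

The second is that, for matrices $P$ and $R$ of transposed shapes,
\[
\det(I-PR)=\det\begin{pmatrix}I&P\\R&I\end{pmatrix}=\det(I-RP).\tag{3.2}
\]
For the left equality, subtract $P$ times the second block row from the
first. For the right one, subtract $R$ times the first block row from the
second.

\begin{proof}[Proof of \textup{(1.10)}]
Fix $N\ge1$, put $n=N!$, and write $\equiv$ for equality of all terms of
degree at most $N$. Then
\[
\det(I-\B)=\det(I-\B_n)\equiv
\prod_{l\in L,\ |l|\le N}\bigl(1-\bcirc(l)\bigr)\equiv\beta(\Lambda).
\]
The first step is Proposition~2.1 with (3.2), applied $n-1$ times. For the
second, expand $\det(I-\B_n)$ by (3.1). A term containing a circuit longer
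than $N$ has degree greater than $N$. By Proposition~2.2 the other terms
correspond to \emph{all} the sets of circuits $C_l$, since disjointness is
automatic, and so they add up to the product. The last step restores factors
that are $\equiv1$. As $N$ is arbitrary, (1.10) follows.
\end{proof}

\section{The zeta function identities}

Expanding the geometric series shows that
\[
\beta(\Lambda^{-1})=\sum\bcirc(l_1)\cdots\bcirc(l_r),\tag{4.1}
\]
summed over all finite multisets $\{l_1,\dots,l_r\}$ of Lyndon words. By
(1.4) this is (1.7). Given (1.7) and (1.10), both (1.8) and (1.9) reduce to
the next statement.

\begin{proposition}
We have $\bvert(X^*)=\beta(\Lambda^{-1})$.
\end{proposition}

\begin{proof}
Both constant terms are $1$, so fix a degree $N\ge1$. We use the well-known
reading of MacMahon's sum as a trace. For a rectangular matrix $M$, let
$M^{(N)}$ be the matrix of the substitution
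$z_y\mapsto\sum_{y'}M(y,y')z_{y'}$ on monomials of degree $N$ in commuting
variables: its entry $(\mu,\nu)$ is the coefficient of $\nu$ in the image of
$\mu$. When $M$ is square and its indices are ordered in any way,
\[
\tr M^{(N)}=\sum M(y_1,y_1')\cdots M(y_N,y_N'),\tag{4.2}
\]
summed over the nondecreasing words $y_1\dots y_N$ and their distinct
rearrangements $y_1'\dots y_N'$. Thus $\tr\B^{(N)}$ is the part of degree $N$
of $\bvert(X^*)$. Composing substitutions gives $(PR)^{(N)}=P^{(N)}R^{(N)}$,
whence $\tr(PR)^{(N)}=\tr(RP)^{(N)}$. By Proposition~2.1,
\[
\tr\B^{(N)}=\tr\B_n^{(N)},\qquad n=N!.
\]

Consider a nonzero term of (4.2) for $M=\B_n$. Its $N$ arrows $y_i\to y_i'$
enter each vertex as often as they leave it, so they split into circuits. By
Proposition~2.2 these are among the disjoint circuits $C_l$. The term
therefore determines a multiset of Lyndon words of total length $N$, and
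$y_i'=\rho(y_i)$ for all $i$. Conversely, each such multiset comes from
exactly one term: list the vertices of its circuits, with multiplicity, as
$y_1\le\dots\le y_N$, and put $y_i'=\rho(y_i)$. The weights agree, so
$\tr\B_n^{(N)}$ is the part of degree $N$ of (4.1).
\end{proof}

This completes the proof of Theorem~1.1.

\section{Bass's first evaluation}

Each edge of $G$, even a loop, gives two distinct oriented edges $e$ and
$\bar e$, the \emph{reverses} of each other. Let $E$ be the set of these
$2c_1$ oriented edges. Write $o(e)$ for the origin of $e$, so that its end is
$o(\bar e)$. Define
\[
T(e,e')=\begin{cases}
1&\text{if } o(e')=o(\bar e)\text{ and }e'\ne\bar e,\\
0&\text{otherwise.}\end{cases}
\]
A \emph{prime reduced cycle} of length $m$ is the rotation class of a prime
word $e_1\dots e_m$ over $E$ such that $T(e_k,e_{k+1})=1$ for all $k$ modulo
$m$. Let $\mathcal K(i,j)$ be the number of oriented edges from vertex $i$ to
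vertex $j$. Let $\mathcal Q$ be the diagonal matrix whose entry at $i$ is one
less than the number of oriented edges leaving $i$. Then
\[
\Delta(u)=I-u\,\mathcal K+u^2\mathcal Q.
\]

To prove (1.2), take $X=E$ in (1.10) and substitute $uT(e,e')$ for $b(e,e')$.
The monomial $\bcirc(l)$ becomes $u^{|l|}$ if the class of $l$ belongs to
$\mathcal R$, and $0$ otherwise. Each class in $\mathcal R$ contains exactly
one Lyndon word, so (1.10) becomes $\eta(u)=\det(I-uT)$. \qed

\section{A proof of formula (1.3)}

We apply (3.2) once more, as in \cite{WF} and \cite{FM}, working over
$\mathbb Z[[u]]$. Let $J$ be the permutation matrix of $e\mapsto\bar e$. Let
$S(e,i)$ be $1$ if $o(e)=i$ and $0$ otherwise. The definitions give
\[
T=JSS^t-J,\qquad S^tS=I+\mathcal Q,\qquad S^tJS=\mathcal K.
\]
Since $J$ consists of $c_1$ transpositions, $J^2=I$ and
$\det(I+uJ)=(1-u^2)^{c_1}$. Put $P=(1-u^2)^{-1}(uJ-u^2I)S$. Then
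$(I+uJ)P=uJS$, and
\[
I-uT=(I+uJ)(I-PS^t),\qquad I-S^tP=(1-u^2)^{-1}\Delta(u).
\]
By (1.2) and (3.2),
\[
\eta(u)=(1-u^2)^{c_1}\det(I-S^tP)=(1-u^2)^{c_1-c_0}\det\Delta(u),
\]
which is (1.3). \qed

\end{document}
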